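\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\opt}{\mathit{opt}}
\newcommand{\cmax}{c_{\max}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cZ}{{\cal Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{$5/3$ Approximation for Min-Power Strong Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Min-Power Strong Connectivity we are given a bidirected graph with
symmetric nonnegative arc costs. We must select a strongly connected spanning
subgraph, and each vertex pays for the most expensive selected arc leaving it.
The best previous approximation ratio is $1.85$, due to Calinescu (2012), who
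covers the edges of a minimum spanning tree greedily by stars. We obtain
ratio $5/3$ with a deterministic local search for such a cover. More
precisely, the output exceeds the optimum by at most two thirds of the cost of
a minimum spanning tree.

A separate rounding argument lowers the bound on the integrality gap of the
natural linear programming relaxation from $1.85$ to $1.712$. We also show
that a cover certifying ratio $3/2$ always exists, but that finding one which
certifies ratio $1.56$ is NP-hard.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a bidirected graph with costs $c:E\rightarrow R_+$, where
opposite arcs have equal cost. In a spanning subgraph $H$, vertex $u$ has
{\em power} $p_H(u)=\max_{uv\in E(H)}c(uv)$. This models the energy a wireless
node spends to reach all its out-neighbors. {\em Min-Power Strong
Connectivity} asks for a strongly connected $H$ minimizing
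$p(H)=\sum_u p_H(u)$. We write $\opt$ for the minimum.

Chen and Huang \cite{CH89} posed the problem and obtained ratio $2$ by taking
both directions of every edge of a minimum spanning tree $T$. Calinescu
reduced the ratio to $1.992$ \cite{C10} and then to $1.85$ \cite{C12},
building on the greedy methods of \cite{RZ05,CFM07}. He also showed that
$1.85$ bounds the integrality gap of the relaxation of \cite{CQ12}. We know of
no later improvement of either bound for general costs. For costs in
$\{0,1\}$, Grimmer \cite{Gr18} has ratio $3/2$. For the different problem in
which $H$ must be bidirected, Grandoni \cite{G12} has ratio $3/2+\epsilon$.

We give a polynomial-time algorithm whose output has power at most
$\opt+\frac23c(T)\le\frac53\opt$ (Theorem \ref{t_main}). The exponent of its
running time is large. A much simpler randomized algorithm has ratio $1.712$
with respect to the linear program (Theorem \ref{t_lp}).

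From \cite{C12} we take the reduction to covering the edges of $T$ by stars,
and the observation that the optimum covers each edge twice. The ratio $1.85$
is what the greedy method extracts from this double cover. We use one more
property: each tree edge can be given a star of the optimum of its own, which
covers it and costs at least as much as the edge. So any set of tree edges can
be covered by their own stars, and the second covers that these stars provide
can be used to discard other stars.

We exploit this by local search on a modified objective. Such non-oblivious
local search was used by Traub and Zenklusen \cite{TZ22} for tree augmentation
and by Gupta, Lee and Li \cite{GLL23} for Set Cover. Our moves generalize
augmenting paths of length three for matchings. A move may need unboundedly
many new stars, and we choose most of them greedily. As in the classical
analysis of \cite{FNW78}, this secures only half of the possible saving. The
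main idea is to nest the greedy choices across cost scales so that each saving
is counted twice, which cancels the loss.

The natural target is $3/2$, and we do not reach it. Section \ref{s_limits}
shows that covering $T$ would achieve $3/2$ if the best cover could be found,
and that this method cannot achieve $1.56$ in polynomial time unless P${}={}$NP.

\section{Preliminaries}
\label{s_prel}

We identify $G$ with its undirected version, assume it is connected, and put
$n=|V|\ge2$. Fix a minimum spanning tree $T$, viewed as a set of edges, and
let $\cmax$ be the largest cost in $T$. If $\cmax=0$ the problem is trivial,
so assume $\cmax>0$.

The following notation is from \cite{C12}. If $r$ is the cost of an edge at
$u$, the {\em star} $S=S(u,r)$ consists of the arcs $uv$ with $c(uv)\le r$. It
has center $u$, power $p(S)=r$, and vertex set $V(S)$, which includes $u$. Let
$Q(S)$ be the edge set of the smallest subtree of $T$ containing $V(S)$. We
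say that $S$ {\em covers} the edges of $Q(S)$. A collection $\cA$ of stars is
a {\em cover} if it covers every edge of $T$, and
$w(\cA)=\sum_{S\in\cA}p(S)$. For each $e\in T$ fix an endpoint $u$ and call
$S(u,c(e))$ the {\em trivial star} of $e$. It covers $e$.

\begin{fact}
\label{f_mst}
If $S$ covers $e$, then $c(e)\le p(S)$.
\end{fact}

Indeed, an arc of $S$ joins the two components of $T-e$, and $e$ is a cheapest
edge between them. The next lemma is proved in \cite{C12} for the greedy
cover. We include a proof for an arbitrary cover.

\begin{lemma}
\label{l_cover}
From a cover $\cA$ one can compute in polynomial time a strongly connected
spanning subgraph of power at most $c(T)+w(\cA)$.
\end{lemma}

\begin{proof}
Take the stars in any order. For a star $S$ with center $u$, add its arcs, and
add each edge of $Q(S)$ not covered earlier as an arc directed toward $u$.
Each tree edge is added once, which gives the bound on the power.

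We claim that each component of the forest of covered edges lies in one strong
component. Assume this holds before $S$ is taken. Then every edge of $Q(S)$
can be crossed toward $u$, either by its new arc or by a path that existed
before. So every vertex of the subtree $Q(S)$ reaches $u$. Each such vertex
lies on the tree path from some $v\in V(S)$ to $u$, so it is also reached from
$u$ through $v$. This proves the claim, and at the end the forest is $T$.
\end{proof}

Let $\cO$ consist of the $n$ stars $S(u,p_H(u))$ of an optimum solution $H$.
Then $w(\cO)=\opt$. Let $O_0$ be a star of largest power in $\cO$.

\begin{lemma}
\label{l_hall}
For every nonempty $C\subseteq T$, at least $|C|+1$ stars of $\cO$ cover an
edge of $C$. Consequently there is a bijection $e\mapsto O_e$ from $T$ to
$\cO\setminus\{O_0\}$ such that $O_e$ covers $e$, and every $e\in T$ is also
covered by a star $P_e\in\cO\setminus\{O_e\}$.
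\end{lemma}

\begin{proof}
The forest $T\setminus C$ has $|C|+1$ components. Each is left by an arc of
$H$, and the star containing that arc covers an edge of $C$. These stars have
distinct centers. Hall's theorem now gives the bijection, and the case $|C|=1$
gives $P_e$.
\end{proof}

Put $d_e=p(O_e)-c(e)$. By Fact \ref{f_mst}, $d_e\ge0$ and $p(O_0)\ge\cmax$.
Also
\begin{equation}
\label{e_slack}
\opt-c(T)=p(O_0)+\sum_{e\in T}d_e .
\end{equation}
In particular $c(T)\le\opt$.

\section{The Approximation Algorithm}
\label{s_alg}

\begin{theorem}
\label{t_main}
There is a deterministic polynomial-time algorithm for Min-Power Strong
Connectivity whose output has power at most $\opt+\frac23c(T)$. Its
approximation ratio is therefore at most $5/3$.
\end{theorem}

The proof has four steps.
\begin{enumerate}
\item We split a cover into blocks and give each block a price. The price is
what we save if the block's leading edge becomes covered by another star.
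\item We define the moves and show that they are valid
(Lemma \ref{l_moves}).
\item We compare a local optimum with $\cO$, one block at a time
(Lemma \ref{l_local}).
\item We add up these comparisons (Lemma \ref{l_sum}).
\end{enumerate}

\subsection{The algorithm}

\paragraph{Blocks.}
An edge $x\in T$ {\em may lead} a star $S$ if $S$ covers $x$ and
$p(S)\le2c(x)$. Every edge may lead its trivial star. A {\em block} $K$
consists of a star $S$ and a nonempty subset of $Q(S)$, the {\em edges of
$K$}. At most one of these edges is designated the {\em leader}, and it must
be an edge that may lead $S$. The others are the {\em followers}. Write
$p(K)=p(S)$, let $c(K)$ be the total cost of the edges of $K$, and let
$\ell(K)$ be the cost of the leader, or $0$ if there is none. Define
\[
d(K)=p(K)-\ell(K)\ge0,\qquad \phi(K)=\ell(K)+\tfrac32d(K).
\]
The {\em trivial block} of $e$ has the trivial star of $e$, leader $e$, and no
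followers. Its $\phi$-value is $c(e)$.

A {\em configuration} is a set of blocks whose edge sets partition $T$. Its
stars form a cover. The algorithm decreases the potential
$\Phi=\sum_K\phi(K)$.

A block is {\em fat} if $c(K)\ge6p(K)$, and {\em lean} otherwise. An edge $e$
of a lean block $K$ is {\em light} if $c(e)<p(K)/16$, and {\em heavy}
otherwise. A lean block has $p(K)>0$ and fewer than $96$ heavy edges, and its
leader, if it has one, is heavy.

\begin{fact}
\label{f_scale}
If $e$ may lead $S$, and $S$ covers the leader of a block $K'$, then
$p(K')\le4c(e)$.
\end{fact}

This holds because $p(K')\le2\ell(K')\le2p(S)\le4c(e)$, where the middle step
is Fact \ref{f_mst}.

\paragraph{Prices.}
Given a configuration, we assign a price $\pi(K)$, possibly negative, to every
lean block, in order of nondecreasing $p(K)$. The price of a set of blocks is
the sum of their prices. At any moment, a block is {\em available} if it has a
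leader, has already received a positive price, and has not been claimed in the
sense defined next. Let $A(S)$ be the set of currently available blocks whose
leaders are covered by $S$.

To price $K$, we give each of its followers $y$, one after another, a
{\em backup} block $B_y$ and a set $\cC_y$ of {\em claimed} blocks.
\begin{itemize}
\item If $y$ is heavy, $B_y$ is the trivial block of $y$ and
$\cC_y=\emptyset$.
\item If $y$ is light, choose among the stars that $y$ may lead a star $S$
maximizing
\begin{equation}
\label{e_greedy}
\pi(A(S))-3\,(p(S)-c(y)),
\end{equation}
and let $y$ claim $\cC_y=A(S)$. The block $B_y$ has star $S$ and leader $y$,
and its followers are the leaders of the blocks in $\cC_y$.
\end{itemize}
Then set
\begin{equation}
\label{e_price}
\pi(K)=\phi(K)-\sum_{y\mbox{\scriptsize\ follower of }K}
\bigl(\phi(B_y)-\pi(\cC_y)\bigr).
\end{equation}

The blocks claimed by the followers of $K$ are the {\em children} of $K$. No
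block is claimed twice, and by Fact \ref{f_scale},
\begin{equation}
\label{e_child}
p(K')<p(K)/4\qquad\mbox{for every child $K'$ of $K$.}
\end{equation}
So the lean blocks form a forest whose roots are the unclaimed blocks. Once
pricing is finished, the available blocks are the roots that have a leader and
a positive price. Unless stated otherwise, ``available'' and $A(S)$ refer to
this final state from now on.

To {\em dissolve} a lean block $K$, remove $K$ and all its descendants, and
insert the backups of all their followers. Every edge of a removed block then
lies in exactly one inserted block, except for the leader of $K$, which lies in
none. By (\ref{e_price}) and induction, $\Phi$ decreases by exactly $\pi(K)$.

\paragraph{Moves.}
There are two kinds of move. The {\em gain} of a move is the decrease in
$\Phi$.

{\em Inserting a star $S$} with $A(S)\ne\emptyset$. Dissolve the blocks of
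$A(S)$. Add a block with star $S$ and no leader, whose followers are the
leaders of the blocks of $A(S)$. The gain is
\begin{equation}
\label{e_insert}
\pi(A(S))-\tfrac32p(S).
\end{equation}

{\em Rebuilding a lean block $K$.} Let $J$ consist of all heavy followers of
$K$ and, optionally, the leader of $K$. For each $e\in J$ choose a star $R_e$
that $e$ may lead. If $K$ has a leader that is not in $J$, we require one of
the chosen stars to cover it. Let
$\cZ=\bigcup_{e\in J}A(R_e)\setminus\{K\}$. Dissolve $K$, omitting the backups
of its heavy followers, and dissolve every block of $\cZ$. For each $e\in J$
add a block with star $R_e$ and leader $e$. Each edge not yet placed in a
block is covered by some $R_e$, and becomes a follower in that block. The gain
is
\begin{equation}
\label{e_rebuild}
\pi(K)+\pi(\cZ)-\tfrac32\sum_{e\in J}\bigl(p(R_e)-c(e)\bigr)-
\begin{cases}
\ell(K)&\mbox{if $J$ contains the leader,}\\
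0&\mbox{otherwise.}
\end{cases}
\end{equation}

Let $\delta=\cmax/(2n)$.

\begin{tabbing}
\ \ \ \= \ \ \ \= \kill
Algorithm {\bf Rebuild:}\\
\> Start with the trivial blocks of all edges of $T$, and compute prices\\
\> While some move has gain at least $\delta$ do\\
\> \> Apply it and recompute the prices from scratch\\
\> Apply Lemma \ref{l_cover} to the stars of the configuration and output the result
\end{tabbing}

\begin{lemma}
\label{l_moves}
Every move produces a configuration and has the stated gain. The algorithm
runs in polynomial time.
\end{lemma}

\begin{proof}
For the first statement it suffices that the subtrees dissolved in a move be
pairwise disjoint. Available blocks are roots, so their trees are disjoint. It
remains to check that, when $K$ is rebuilt, $K$ is not in the tree of a block
$K'\in\cZ$. We have $K'\ne K$ by definition. For some $e\in J$, Facts
\ref{f_scale} and \ref{f_mst} give $p(K')\le4c(e)\le4p(K)$. By
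(\ref{e_child}), every proper descendant of $K'$ has power less than $p(K)$,
so it is not $K$.

There are at most $2|E|$ stars and fewer than $n$ blocks, and $|J|<96$, so all
moves can be examined in polynomial time. The potential is nonnegative and
starts at $c(T)\le n\cmax$, so at most $2n^2$ moves are applied.
\end{proof}

\subsection{Approximation ratio analysis}

For intuition, suppose that $\opt\approx c(T)=1$, that all blocks have
$d(K)=0$, and that the cover costs $q$. The leaders then have total cost $q$
and the followers $1-q$. Replacing the star of each block by the stars $O_e$
of its edges costs $1-q$ more in total. But each leader $x$ is covered by
$P_x$ in one of these replacements. Its block can then be exchanged for the
trivial blocks of its followers, and these exchanges save $q-(1-q)$ in total.
At a local optimum we expect $2q-1\le1-q$, that is, $q\le2/3$.

Now fix the final configuration and its prices. For $S\in\cO$, let $h(S)$ be
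the total price of the available blocks whose leader $x$ has $P_x=S$. These
blocks belong to $A(S)$, and each available block is counted for exactly one
$S$.

Call $e\in T$ {\em regular} if it belongs to a lean block and may lead $O_e$.
For an edge $e$ of a lean block, define
\[
(S^*_e,\,d^*_e,\,h_e)=
\begin{cases}
(O_e,\ d_e,\ h(O_e))&\mbox{if $e$ is regular,}\\
(\mbox{the trivial star of }e,\ 0,\ 0)&\mbox{otherwise.}
\end{cases}
\]
In both cases $e$ may lead $S^*_e$, and $p(S^*_e)-c(e)=d^*_e$.

\begin{lemma}
\label{l_local}
The following hold.
\begin{enumerate}
\item[(a)] Every light edge $y$ satisfies
$\pi(\cC_y)\ge3d(B_y)+h_y-3d^*_y$.
\item[(b)] For every lean block $K$,
\[
\pi(K)-\ell(K)+\sum_{e\mbox{\scriptsize\ heavy in }K}
\bigl(h_e-\tfrac32d^*_e\bigr)
\]
is at most $2\delta$ if $K$ has a leader, and at most $\delta$ otherwise.
\item[(c)] Every lean block $K$ without a leader has $\pi(K)\le\delta$.
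\item[(d)] Every $S\in\cO$ has $h(S)\le\frac32p(S)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y$ belong to $K$. A block counted in $h_y$ is never claimed. By Fact
\ref{f_scale} its power is at most $4c(y)<p(K)$, so it was priced before $K$.
Hence it was available when $y$ made its choice. Available blocks have
positive prices, so the value of (\ref{e_greedy}) for $S^*_y$ was at least
$h_y-3d^*_y$. The value for the chosen star was $\pi(\cC_y)-3d(B_y)$.

(b) The terms $h_e$ count disjoint sets of available blocks. Suppose first
that none of the terms in the sum counts $K$ itself. This is always so if $K$
has no leader. Rebuild $K$, with $J$ the set of all its heavy edges and
$R_e=S^*_e$. All the counted blocks lie in $\cZ$, so by (\ref{e_rebuild}) the
gain is at least the expression in (b). This gain is less than $\delta$.

Otherwise $K$ is available, and its leader $x$ has $P_x=O_f$ for a regular
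heavy edge $f$ of $K$. Since $P_x\ne O_x$, the edge $f$ is a follower. We use
two moves. In the first, $J$ is the set $F$ of heavy followers and
$R_e=S^*_e$. This is allowed because $R_f$ covers $x$. Here
$\pi(\cZ)\ge\sum_{e\in F}h_e-\pi(K)$, so the gain is at least
\[
\sum_{e\in F}\bigl(h_e-\tfrac32d^*_e\bigr).
\]
In the second, $J=F\cup\{x\}$, $R_x=S^*_x$, and the edges of $F$ use their
trivial stars. As $h_x$ does not count $K$, the gain is at least
\[
\pi(K)-\ell(K)+h_x-\tfrac32d^*_x .
\]
Both gains are less than $\delta$, and adding them proves (b).

(c) Rebuilding $K$ with trivial stars gains at least $\pi(K)$.

(d) If $A(S)=\emptyset$ then $h(S)=0$. Otherwise use (\ref{e_insert}) and
$h(S)\le\pi(A(S))$.
\end{proof}

\begin{lemma}
\label{l_sum}
The stars of the final configuration form a cover $\cA$ with
$w(\cA)\le\opt-\frac13c(T)$.
\end{lemma}

\begin{proof}
Let $\cL$ be the set of lean blocks, split into the roots $\cR$ and the
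claimed blocks $\cC$. Suppose $n_1$ lean blocks have a leader and $n_0$ do
not. Put
\[
s=\sum_{y\mbox{\scriptsize\ light}}d(B_y),\qquad
\lambda=\sum_{K\in\cL}\ell(K).
\]
Each follower $y$ of a lean block has $\phi(B_y)=c(y)+\frac32d(B_y)$, where
$d(B_y)=0$ if $y$ is heavy. Summing (\ref{e_price}) over $\cL$, the prices of
the claimed blocks cancel and we get
\[
\pi(\cR)=\sum_{K\in\cL}\bigl(\phi(K)-c(K)+\ell(K)\bigr)-\tfrac32s .
\]
Since $2\phi(K)=3p(K)-\ell(K)$, this says
\begin{equation}
\label{e_identity}
\sum_{K\in\cL}\bigl(3p(K)-2c(K)\bigr)=2\pi(\cR)+3s-\lambda .
\end{equation}

We bound the right side. Summing Lemma \ref{l_local}(a) over the light edges
and Lemma \ref{l_local}(b) over $\cL$ gives
\begin{align*}
\pi(\cC)&\ge3s+\sum_{y\mbox{\scriptsize\ light}}(h_y-3d^*_y),\\
\pi(\cR)+\pi(\cC)-\lambda+\sum_{e\mbox{\scriptsize\ heavy}}
\bigl(h_e-\tfrac32d^*_e\bigr)&\le(n_0+2n_1)\delta .
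\end{align*}
As $d^*_e\ge0$, these imply
\[
\pi(\cR)+3s-\lambda+\sum_{e\mbox{\scriptsize\ regular}}h(O_e)
\le3\sum_{e\mbox{\scriptsize\ regular}}d_e+(n_0+2n_1)\delta .
\]
Let $\cO'$ consist of $O_0$ and the stars $O_e$ with $e$ not regular. Adding
Lemma \ref{l_local}(d) for every $S\in\cO'$ completes the sum on the left to
$\sum_{S\in\cO}h(S)$, the total price of the available blocks. A root that is
not available has nonpositive price or no leader. So by Lemma
\ref{l_local}(c), this total is at least $\pi(\cR)-n_0\delta$. With
(\ref{e_identity}) and $n_0+n_1\le n$, we obtain
\begin{equation}
\label{e_lean}
\sum_{K\in\cL}\bigl(3p(K)-2c(K)\bigr)
\le3\sum_{e\mbox{\scriptsize\ regular}}d_e+\tfrac32w(\cO')+3n\delta .
\end{equation}

A fat block satisfies $3p(K)-2c(K)\le-\frac32c(K)$. Add this to
(\ref{e_lean}) for all fat blocks. The left side becomes $3w(\cA)-2c(T)$,
counting a star once for each block that uses it. On the right side, the stars
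of $\cO'$ are handled as follows.
\begin{itemize}
\item If $e$ is in a fat block, then
$\frac32p(O_e)-\frac32c(e)=\frac32d_e\le3d_e$.
\item If $e$ is in a lean block and is not regular, then $p(O_e)>2c(e)$, and
so $\frac32p(O_e)\le3d_e$.
\item Since $3n\delta=\frac32\cmax$, we have
$\frac32p(O_0)+3n\delta\le3p(O_0)$.
\end{itemize}
Therefore, by (\ref{e_slack}),
\[
3w(\cA)-2c(T)\le3\Bigl(p(O_0)+\sum_{e\in T}d_e\Bigr)=3\,(\opt-c(T)). \qedhere
\]
\end{proof}

Theorem \ref{t_main} follows from Lemmas \ref{l_cover}, \ref{l_moves} and
\ref{l_sum}.

\section{Linear Programming Relaxation}
\label{s_lp}

The relaxation of \cite{CQ12}, called LP2 in \cite{C12}, has a variable
$y_S\ge0$ for every star and minimizes $\sum_S p(S)y_S$. For every nonempty
$X\subsetneq V$, it requires that the stars with center outside $X$ and a
vertex in $X$ have total value at least $1$. It can be solved in polynomial
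time \cite{CQ12}. Let $\opt^*$ be its optimum. The analysis above does not
apply to $\opt^*$, since Lemma \ref{l_local}(b) needs each leader to have a
single star $P_x$. We use a different argument.

\begin{theorem}
\label{t_lp}
There is a randomized polynomial-time algorithm for Min-Power Strong
Connectivity whose output has expected power at most
$\frac13(5+\exp(-2))\,\opt^*$. Hence the integrality gap of LP2 is less than
$1.712$.
\end{theorem}

\begin{proof}
Let $y$ be an optimum solution. We may assume $y_S\le1$ for all $S$. As in
Lemma \ref{l_hall}, the stars covering an edge of a nonempty set
$C\subseteq T$ have total value at least $|C|+1$. A maximum flow therefore
gives numbers $z(S,e)\ge0$, positive only if $S$ covers $e$, such that
\[
\sum_S z(S,e)=1\ \mbox{ for all }e\in T,\qquad
u_S:=y_S-\sum_{e\in T}z(S,e)\ge0\ \mbox{ for all }S .
\]
By Fact \ref{f_mst}, $c(T)\le\sum_{S,e}z(S,e)p(S)\le\opt^*$.

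We build a multiset of stars, making all random choices independently. Each
$e\in T$ draws two stars from the distribution $z(\cdot,e)$. For each star $S$
we make two further trials, each adding a copy of $S$ with probability $u_S$.
The expected total power so far is $2\opt^*$.

The stars covering an edge $e$ have total value at least $2$, and $z(\cdot,e)$
accounts for exactly $1$ of it. So, over all trials other than the two draws
of $e$, the probabilities of producing a star that covers $e$ sum to at least
$2$. With probability at most $\exp(-2)$ none of them does, and in that case
we add the trivial star of $e$. Now each $e$ is covered by its own two copies
and by a third copy $R(e)$ that $e$ did not draw. The expected total power is
at most $2\opt^*+\exp(-2)c(T)$.

We color the copies with three colors so that, for every $e$, these three
copies have different colors. Copies not drawn by an edge get color $1$. Form
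a digraph on $T$ with an arc from $g$ to $e$ whenever $g$ drew $R(e)$. It has
no loops and its in-degrees are at most one, so its cycles are disjoint. For
each cycle $e_1,\ldots,e_k$, where $k\ge2$, color $R(e_1),\ldots,R(e_k)$ so
that cyclically consecutive copies differ. One of the copies drawn by $e_i$ is
$R(e_{i+1})$. Give the other the color not used by $R(e_i)$ and $R(e_{i+1})$.
Then process the remaining edges, each after its in-neighbor if it has one.
When $e$ is reached, $R(e)$ has a color, and the two copies drawn by $e$ get
the other two colors.

Each color class is a cover. Applying Lemma \ref{l_cover} to the cheapest
class gives expected power at most
$c(T)+\frac13(2\opt^*+\exp(-2)c(T))$, and $c(T)\le\opt^*$.
\end{proof}

\section{The Limits of Covering the Tree}
\label{s_limits}

Both algorithms above, like that of \cite{C12}, bound their output by
$c(T)+w(\cA)$ for a cover $\cA$. We now ask how small this quantity can be
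made. In \cite{C12} a fractional cover of power $\opt/2$ is used, and the
constant $1/2$ is shown to be best possible. For integral covers, the constant
in \cite{C10} is $7/8$. In fact $1/2$ is attained integrally, by Lov\'asz's
condition for two-coloring a hypergraph \cite{L70}.

\begin{proposition}
\label{p_half}
The collection $\cO$ can be partitioned into two covers. Hence some cover has
$w(\cA)\le\opt/2$, and so $c(T)+w(\cA)\le\frac32\opt$.
\end{proposition}

\begin{proof}
Color $O_0$ red. Let $C$ be the set of edges $e$ whose star $O_e$ has no color
yet. There are exactly $|C|$ uncolored stars. So if $C\ne\emptyset$, Lemma
\ref{l_hall} gives a colored star that covers some $e\in C$. Color $O_e$ blue
if that star is red, and red otherwise, and repeat. At the end every edge is
covered in both colors.
\end{proof}

Such a cover cannot be found efficiently, even approximately. We use the
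theorem of Feige \cite{F98} that, for every $\epsilon>0$, given subsets of an
$N$-element set and an integer $k$, it is NP-hard to distinguish the case that
$k$ of the subsets cover all elements from the case that no $k$ of them cover
more than $(1-\exp(-1)+\epsilon)N$ elements.

\begin{proposition}
\label{p_hard}
Unless P${}={}$NP, no polynomial-time algorithm always finds a minimum
spanning tree $T$ and a cover $\cA$ of it with $c(T)+w(\cA)\le1.56\,\opt$.
\end{proposition}

\begin{proof}
Suppose $k$ sets cover all $N$ elements. Using such an algorithm, we find $k$
sets covering more than $0.637N$ elements. This distinguishes the two cases,
since $1-\exp(-1)<0.633$. We may assume $k\ge1000$, as smaller $k$ can be
handled by enumeration. By duplicating all elements equally often, we may also
assume $L:=4N/(7k)\ge1000$.

Create a vertex $r$. For each element $a$, create vertices $a$ and $a'$ with
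$c(ra')=0$ and $c(a'a)=1$. For $i=1,\ldots,k$, create a vertex $g_i$ with
$c(rg_i)=L-1$. For each $i$ and each given set $D$, create a vertex $(i,D)$.
Join it to $g_i$ at cost $0$, and to $r$ and every $a\in D$ at cost $L$.

The unique minimum spanning tree consists of the edges of cost less than $L$,
so $c(T)=\frac{11}7N-k$. Let $D_1,\ldots,D_k$ cover all elements. Giving power
$1$ to every $a$, power $L$ to $r$ and every $(i,D_i)$, and power $0$ to the
other vertices yields strong connectivity. So $\opt\le\frac{11}7N+L$, and the
algorithm returns a cover with
\[
w(\cA)\le0.88N+1.56L+k\le0.882N .
\]

Since $a$ is a leaf of $T$, a star covers $a'a$ only if it contains $a$. Such
a star either has power $L$ and center $(i,D)$ with $a\in D$, or has power at
least $1$ and contains no other element. Suppose $\cA$ has $tk$ stars of power
$L$ centered at vertices $(i,D)$. Their sets leave at most $(0.882-4t/7)N$
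elements uncovered. In particular $t\le1.5435$.

If $t\le1$, add $(1-t)k$ sets greedily. Each covers at least a $1/k$ fraction
of the remaining elements, so the uncovered fraction falls to at most
$(0.882-4t/7)\exp(t-1)$. This expression is largest at $t=0.5435$, where it is
less than $0.363$. If $t>1$, assign each covered element to one of the $tk$
sets containing it, and keep the $k$ sets with the most assigned elements.
They cover a fraction of at least $(0.118+4t/7)/t>0.647$.
\end{proof}

\section{Conclusions}

The best ratio that a polynomial-time algorithm can certify by covering a
minimum spanning tree lies between $1.56$ and $5/3$, unless P${}={}$NP.
Proposition \ref{p_hard} concerns this method only. Whether Min-Power Strong
Connectivity has a $3/2$-approximation remains open. Such an algorithm would
have to save more than Lemma \ref{l_cover} does, for example by also using the
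stars that are paid for by the tree edges.

Going substantially below $3/2$ would have consequences elsewhere. Replace
each edge $uv$ of a graph by a path of three edges with costs $0$, $c(uv)$,
$0$. A power assignment then pays separately for the two directions of $uv$.
Since every two-edge-connected multigraph has a strong orientation, our
problem contains that of finding a cheapest two-edge-connected spanning
multi-subgraph. For the latter, we know of no ratio better than the $3/2$ of
\cite{FJ82} less the very small constant of \cite{KKO22}.

\begin{thebibliography}{99}

\bibitem{C10} G. Calinescu. Min-power strong connectivity. {\em APPROX}, 2010.

\bibitem{C12} G. Calinescu. 1.85 approximation for min-power strong
connectivity. arXiv:1205.3397, 2012. See also: Approximate min-power strong
connectivity, {\em SIAM J. Discrete Math.} 27, 2013.

\bibitem{CQ12} G. Calinescu and K. Qiao. Asymmetric topology control: exact
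solutions and fast approximations. {\em INFOCOM}, 2012.

\bibitem{CFM07} I. Caragiannis, M. Flammini, and L. Moscardelli. An
exponential improvement on the MST heuristic for minimum energy broadcasting
in ad hoc wireless networks. {\em ICALP}, 2007.

\bibitem{CH89} W.-T. Chen and N.-F. Huang. The strongly connecting problem on
multihop packet radio networks. {\em IEEE Trans. Commun.} 37, 1989.

\bibitem{F98} U. Feige. A threshold of $\ln n$ for approximating set cover.
{\em J. ACM} 45, 1998.

\bibitem{FNW78} M. L. Fisher, G. L. Nemhauser, and L. A. Wolsey. An analysis
of approximations for maximizing submodular set functions II. {\em Math.
Programming Study} 8, 1978.

\bibitem{FJ82} G. N. Frederickson and J. J\'aJ\'a. On the relationship between
the biconnectivity augmentation and traveling salesman problems. {\em Theoret.
Comput. Sci.} 19, 1982.

\bibitem{G12} F. Grandoni. On min-power Steiner tree. {\em ESA}, 2012.
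arXiv:1205.3605.

\bibitem{Gr18} B. Grimmer. Dual-based approximation algorithms for cut-based
network connectivity problems. {\em Algorithmica} 80, 2018. arXiv:1508.05567.

\bibitem{GLL23} A. Gupta, E. Lee, and J. Li. A local search-based approach for
set covering. {\em SOSA}, 2023. arXiv:2211.04444.

\bibitem{KKO22} A. Karlin, N. Klein, and S. Oveis Gharan. A (slightly)
improved bound on the integrality gap of the subtour LP for TSP. {\em FOCS},
2022.

\bibitem{L70} L. Lov\'asz. A generalization of K\H{o}nig's theorem. {\em Acta
Math. Acad. Sci. Hungar.} 21, 1970.

\bibitem{RZ05} G. Robins and A. Zelikovsky. Tighter bounds for graph Steiner
tree approximation. {\em SIAM J. Discrete Math.} 19, 2005.

\bibitem{TZ22} V. Traub and R. Zenklusen. Local search for weighted tree
augmentation and Steiner tree. {\em SODA}, 2022.

\end{thebibliography}

\end{document}
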